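\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\dd{\mathrm{d}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\FF{\mathscr{F}}
\newcommand\Uu{\mathcal{U}}
\newcommand\Zb{\mathbf{Z}}
\newcommand\kr{\mathtt{k}}
\newcommand\supeta{\overline{\eta}}
\newcommand\infeta{\underline{\eta}}

\title{A short proof of the strong laws for a growth-fragmentation process
  with bounded cell sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In a growth-fragmentation process, cells gain mass steadily and divide at
  random. Horton and Watson considered a model in which growth stops at a fixed
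  maximal mass, and showed that the rescaled population converges almost surely
  to a random multiple of a deterministic profile. We give a short,
  self-contained proof of this strong law, which also shows that their
  exponential moment hypothesis can be removed. It rests on a time reversal
  along one line of descent, and on the fact that division can only decrease a
  sum of powers of the masses. We also reprove their theorem for the transient
  regime in a few lines.
\end{abstract}

\section{Introduction}
\label{s:intro}

Growth-fragmentation processes \cite{Ber17} describe populations of cells which
accumulate mass and, from time to time, share it out between their daughters.
In many such models, the expected number of cells grows exponentially and the
expected distribution of masses stabilises. A strong law of large numbers
asserts that the population itself behaves in this way, with probability one.

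This article concerns the model of Horton and Watson \cite{HW}. Fix $a,c,B>0$
and $\kr\ge 0$, and let $\rho$ be a measure on $(0,1)$ with total mass $2B$
which is invariant under $v\mapsto 1-v$. The mass of a cell grows exponentially
at rate $a$ until it reaches $c$, and then stays there. At rate $\kr$, the cell
is killed. At rate $B$, it is replaced by two daughters, which receive
fractions $v$ and $1-v$ of its mass, with $v$ drawn from $\rho/(2B)$. Different
cells evolve independently. We write $\Zb(t)$ for the point measure of the
masses present at time $t$, $\PP_x$ for the law of the process started from one
cell of mass $x$, and $\langle f,\mu\rangle = \int f\,\dd\mu$. Let
\[
  \lambda = B-\kr
  \qquad\text{and}\qquad
  M_t = e^{-\lambda t}\langle 1,\Zb(t)\rangle .
\]
The process $M$ is a non-negative martingale, and we denote its limit by
$M_\infty$.

Our main purpose is to give a short proof of the following result.

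\begin{theorem}\label{t:slln}
  Suppose that
  \[
    B>\kr \qquad\text{and}\qquad a>\int_{(0,1)}(-\log v)\,\rho(\dd v).
  \]
  There is a probability measure $\nu$ on $(0,c]$ such that, for every initial
  mass $x$ and every bounded continuous $f$,
  \[
    e^{-\lambda t}\langle f,\Zb(t)\rangle \to \langle f,\nu\rangle M_\infty
    \qquad\text{as } t\to\infty,
  \]
  $\PP_x$-almost surely and in $L^2(\PP_x)$, and hence in $L^1(\PP_x)$.
\end{theorem}

This is Theorem~1 of \cite{HW}, where it is assumed in addition that
$\int v^{-r}\rho(\dd v)<\infty$ for some $r>0$. The remaining condition on $a$
is necessary (Remark~\ref{r:sharp}). We take $x\in(0,c]$ throughout, and deal
with larger initial masses in Remark~\ref{r:large}.

The proof in \cite{HW} uses the exponential ergodicity of a reflected L\'evy
process, a Wiener--Hopf estimate and a skeleton decomposition in the manner of
\cite{HHK}, and it appeals to \cite{EHK} for the passage from lattice times to
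continuous time. There is also a large general theory, going back to Asmussen
and Hering \cite{AH} and Nerman \cite{Ner}. Convergence in probability for
constant branching rates is proved in \cite{BDMT}, and convergence in $L^1$ for
a class of growth-fragmentations in \cite{BW}. More recently, Bansaye, Berah
and Cloez \cite{BBC} obtained strong laws from the convergence of the
expectation semigroup in a weighted total variation norm, using families of
martingales and a truncation argument. Villemonais and Zalduendo \cite{VZ} work
in discrete time under weaker assumptions on the semigroup. Theorems of this
kind may well yield Theorem~\ref{t:slln} once their hypotheses have been
checked, but we shall not need any of them.

We keep from \cite{AH,EHK,HW} the idea of comparing $\langle f,\Zb(t)\rangle$
with its conditional expectation at an earlier time, by means of a variance
bound. Three devices replace the other tools. First, reading a line of descent
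backwards, as Lindley \cite{Lin} and Loynes \cite{Loy} did for queues, produces
$\nu$ and shows directly how the initial mass is forgotten. Second, we condition
at the very early time $\lfloor t^{1/3}\rfloor$, so that no rate of convergence
to $\nu$ is required. A choice of this type was made by Asmussen and Kaplan
\cite{AK} for the central limit theorem in branching random walks. Third, we
test only against the powers $f(y)=y^q$, which are familiar from the theory of
pure fragmentation \cite{Ber06}. For these,
$e^{-aqt}\langle f,\Zb(t)\rangle$ is monotone along every path, and the passage
to continuous time is immediate. Killing needs no separate treatment.

The second result of \cite{HW} concerns the opposite inequality for $a$. It is
stated in terms of the cumulant
\[
  \kappa(q) = aq+\int_{(0,1)} v^q\,\rho(\dd v)-(B+\kr), \qquad q\ge 0.
\]
If $a<\int(-\log v)\,\rho(\dd v)$, then $\kappa'$ increases strictly on
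$(0,\infty)$ from a negative (possibly infinite) value to $a$, and so it has a
unique zero $q_0>0$.

\begin{theorem}\label{t:transient}
  Suppose that $a<\int_{(0,1)}(-\log v)\,\rho(\dd v)$. If $f$ is measurable and
  $f(y)/y^{q_0}$ is bounded on $(0,c]$, then for every $x\in(0,c]$,
  \[
    e^{-\kappa(q_0)t}\langle f,\Zb(t)\rangle\to 0
    \qquad\text{as } t\to\infty,
  \]
  $\PP_x$-almost surely and in $L^1(\PP_x)$.
\end{theorem}

This contains Theorem~2 of \cite{HW}, which also assumes that $B>\kr$, that
$\kappa(q_0)>0$ and that $f$ is continuous. The supermartingale and the
exponential tilt in our proof are theirs. We observe only that these suffice,
without a spine decomposition, second moments or lattice times.

In section~\ref{s:process} we fix notation and recall the moments of the number
of cells. Section~\ref{s:tagged} describes a single line of descent.
Theorems~\ref{t:slln} and~\ref{t:transient} are proved in sections~\ref{s:lln}
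and~\ref{s:transient}, respectively.

\section{The growth-fragmentation process}
\label{s:process}

Dividing all masses by $c$, we may and do assume that $c=1$.

Cells are labelled by finite words in $\{0,1\}$, the daughters of $u$ being
$u0$ and $u1$. Let $\Uu_t$ be the set of cells alive at time $t$ and $Z_u(t)$
the mass of $u\in\Uu_t$, so that $\Zb(t)=\sum_{u\in\Uu_t}\delta_{Z_u(t)}$. Let
$\FF_t$ be the history up to time $t$. Since lifetimes are exponential, the
\emph{branching property} holds: given $\FF_t$, the cells $u\in\Uu_t$ start
independent copies of the process, with laws $\PP_{Z_u(t)}$.

The number of cells $N_t=\langle 1,\Zb(t)\rangle$ is a linear birth and death
process with rates $B$ and $\kr$, whatever the initial mass. Its moments
satisfy $\EE_x[N_t]=e^{\lambda t}$ and
$\frac{\dd}{\dd t}\EE_x[N_t^2]=2\lambda\EE_x[N_t^2]+(B+\kr)e^{\lambda t}$; see
\cite[\S III.4]{AN}. When $\lambda>0$, this gives
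\begin{equation}\label{e:M2}
  \EE_x[M_t^2] = 1+(B+\kr)\int_0^t e^{-\lambda s}\,\dd s \le \frac{2B}{\lambda}.
\end{equation}
In that case, $\sup_t M_t\in L^2(\PP_x)$ by Doob's inequality, and
$\EE_x[M_\infty]=1$.

\section{The tagged cell}
\label{s:tagged}

Under a measure $\PP$, let $(s_i,v_i)_{i\ge1}$ be the atoms of a Poisson point
process on $(0,\infty)\times(0,1)$ with intensity $\dd s\,\rho(\dd v)$. Define
the L\'evy process $\eta$ and its running extrema by
\begin{equation}\label{e:eta}
  \eta_t = at+\sum_{s_i\le t}\log v_i, \qquad
  \supeta_t=\sup_{0\le s\le t}\eta_s, \qquad
  \infeta_t=\inf_{0\le s\le t}\eta_s .
\end{equation}
We write $P_tf(x)=e^{-\lambda t}\EE_x[\langle f,\Zb(t)\rangle]$. The first
equality below is the usual many-to-one formula (compare \cite{BDMT,HW}), and
the second is its time reversal.

\begin{lemma}\label{l:mto}
  For measurable $f\ge0$, $x\in(0,1]$ and $t\ge 0$,
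  \[
    P_tf(x)
    = \EE\bigl[f\bigl(e^{\eta_t}(x\wedge e^{-\supeta_t})\bigr)\bigr]
    = \EE\bigl[f\bigl(xe^{\eta_t}\wedge e^{\infeta_t}\bigr)\bigr].
  \]
\end{lemma}

\begin{proof}
  The \emph{history} of a cell $u\in\Uu_t$ of generation $\ell$ is the list
  $(s_i,v_i)_{i\le\ell}$ of the times at which its ancestors divided and the
  fractions of mass passed down its line. If $\eta$ is built from this list as
  in \eqref{e:eta}, then the mass along the line at time $s\le t$ is
  $e^{\eta_s}(x\wedge e^{-\supeta_s})$. Indeed, this expression starts at $x$,
  is multiplied by $v_i$ at time $s_i$, and between these times it grows
  exponentially at rate $a$ until it reaches $1$, where it stays.

  By the symmetry of $\rho$, each of the $2^\ell$ words of length $\ell$ is
  alive at time $t$ with a given history with probability
  \[
    e^{-(B+\kr)t}\prod_{i=1}^\ell B\,\dd s_i\,\frac{\rho(\dd v_i)}{2B},
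    \qquad 0<s_1<\dots<s_\ell\le t.
  \]
  Summing over these words gives
  $e^{\lambda t}\cdot e^{-2Bt}\prod_i \dd s_i\,\rho(\dd v_i)$. As $\ell$ varies,
  this is $e^{\lambda t}$ times the law of the Poisson point process up to time
  $t$, which proves the first equality.

  That law is invariant under $s_i\mapsto t-s_i$. The reversal replaces
  $(\eta_s)_{s\le t}$ by $(\eta_t-\eta_{(t-s)-})_{s\le t}$, so
  $(\eta_t,\eta_t-\supeta_t)$ has the same law as $(\eta_t,\infeta_t)$. This
  proves the second.
\end{proof}

For the rest of this section, suppose that
$\EE[\eta_1]=a+\int\log v\,\rho(\dd v)$ is positive, and fix
$0<m<\EE[\eta_1]$. By the strong law of large numbers,
$\eta_t/t\to\EE[\eta_1]$ almost surely. Therefore
\[
  \varepsilon(t) \coloneqq \PP(\eta_s<ms\text{ for some } s\ge t)\to0
  \qquad\text{as } t\to\infty,
\]
and $\infeta_\infty=\inf_{s\ge0}\eta_s$ is almost surely finite. We define
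$\nu$ to be the law of $\exp(\infeta_\infty)$, a probability measure on $(0,1]$.

\begin{lemma}\label{l:forget}
  For measurable $f\colon(0,1]\to[0,1]$, $x\in(0,1]$ and $t>0$,
  \[
    \lvert P_tf(x)-\langle f,\nu\rangle\rvert
    \le \varepsilon(t)+\frac{\log(1/x)}{mt}.
  \]
\end{lemma}

\begin{proof}
  We may assume that $\log(1/x)\le mt$, since otherwise the right-hand side
  exceeds $1$. Outside an event of probability $\varepsilon(t)$, we have
  $\eta_s\ge mt$ for all $s\ge t$. Then $xe^{\eta_t}\ge1$ and
  $\infeta_t=\infeta_\infty$, so that
  $xe^{\eta_t}\wedge e^{\infeta_t}=e^{\infeta_\infty}$. Now apply
  Lemma~\ref{l:mto}.
\end{proof}

\section{Law of large numbers}
\label{s:lln}

In this section, the hypotheses of Theorem~\ref{t:slln} are in force. We begin
with convergence along the times $t_j=\sqrt{j}$, whose spacing tends to zero.

\begin{lemma}\label{l:grid}
  Let $f\colon(0,1]\to[0,1]$ be measurable, and put
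  $U_t=e^{-\lambda t}\langle f,\Zb(t)\rangle$. Then
  $U_{t_j}\to\langle f,\nu\rangle M_\infty$ as $j\to\infty$, $\PP_x$-almost
  surely.
\end{lemma}

\begin{proof}
  For $t>1$, let $n=n(t)=\lfloor t^{1/3}\rfloor$ and
  \[
    V_t = e^{-\lambda n}\sum_{u\in\Uu_n}P_{t-n}f(Z_u(n)).
  \]
  Given $\FF_n$, the variable $e^{\lambda n}U_t$ is a sum of $N_n$ independent
  terms, one for each $u\in\Uu_n$. The term for $u$ has mean
  $P_{t-n}f(Z_u(n))$ and, by \eqref{e:M2}, variance at most $2B/\lambda$. Hence
  \[
    \EE_x\bigl[(U_t-V_t)^2\bigr]
    \le \frac{2B}{\lambda}e^{-2\lambda n}\,\EE_x[N_n]
    = \frac{2B}{\lambda}e^{-\lambda n}.
  \]
  Since $n(t_j)=\lfloor j^{1/6}\rfloor$, these bounds are summable along
  $(t_j)$, and so $U_{t_j}-V_{t_j}\to0$ almost surely.

  It remains to find the limit of $V_t$. By Lemma~\ref{l:forget},
  \begin{equation}\label{e:V}
    \lvert V_t-\langle f,\nu\rangle M_n\rvert
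    \le \varepsilon(t-n)M_n+\frac{D_n}{m(t-n)},
    \quad\text{where }
    D_n=e^{-\lambda n}\sum_{u\in\Uu_n}\log\frac{1}{Z_u(n)}.
  \end{equation}
  Using Lemma~\ref{l:mto}, with $\supeta_n\le an$ and $\EE[\eta_n]>0$, we obtain
  \[
    \EE_x[D_n]
    =\EE\bigl[\max\{\log(1/x),\supeta_n\}-\eta_n\bigr]
    \le\log(1/x)+an.
  \]
  Thus $\sum_{n\ge1} D_n/n^3$ has finite mean, and $D_n/n^3\to0$ almost surely.
  As $t-n\ge n^3-n$ and $M_n\to M_\infty$, it follows from \eqref{e:V} that
  $V_t\to\langle f,\nu\rangle M_\infty$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:slln}]
  First take $f(y)=y^q$, with $q\ge1$ an integer. Growth increases
  $\langle f,\Zb(t)\rangle$ at exponential rate at most $aq$. Killing cannot
  increase it, and neither can division, because $v^q+(1-v)^q\le1$. Therefore
  $U_{t+h}\le e^{aqh}U_t$ for all $t,h\ge0$, and with $h_j=t_{j+1}-t_j$,
  \[
    e^{-aqh_j}\,U_{t_{j+1}}\le U_t\le e^{aqh_j}\,U_{t_j},
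    \qquad t_j\le t\le t_{j+1}.
  \]
  Since $h_j\to0$, Lemma~\ref{l:grid} shows that
  $U_t\to\langle f,\nu\rangle M_\infty$ almost surely. For $q=0$, this is just
  the convergence of $M$.

  Thus, almost surely, every moment of the measure $e^{-\lambda t}\Zb(t)$
  converges to the corresponding moment of $M_\infty\nu$. By the Weierstrass
  approximation theorem, these measures converge weakly on $[0,1]$. The limit
  has no atom at $0$, so by the portmanteau theorem, the integrals of all
  bounded continuous functions $f$ on $(0,1]$ converge. Finally,
  $e^{-\lambda t}\lvert\langle f,\Zb(t)\rangle\rvert
  \le\lVert f\rVert_\infty\sup_s M_s$, and dominated convergence gives the
  limit in $L^2(\PP_x)$.
\end{proof}

\begin{remark}\label{r:sharp}
  Suppose that $B>\kr$ but $a\le\int(-\log v)\,\rho(\dd v)$. Then
  $\EE[\eta_1]\le0$, so $\infeta_\infty=-\infty$ almost surely
  \cite[\S7.1]{Kyp}. For $f(y)=y^q$ with $q\ge1$, Lemma~\ref{l:mto} gives
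  $V_t\le M_n\,\EE[\exp(q\infeta_{t-n})]\to0$. The variance bound and the
  interpolation above do not use the condition on $a$, and they now show that
  $e^{-\lambda t}\Zb(t)\to M_\infty\delta_0$ weakly on $[0,1]$, almost surely.
  In particular, the conclusion of Theorem~\ref{t:slln} fails.
\end{remark}

\begin{remark}\label{r:large}
  Theorem~1 of \cite{HW} is stated for all $x>0$. In their construction by
  reflection, an initial mass above the maximum is at once reduced to the
  maximum, so this case is already covered. One could instead declare that
  cells above the maximum simply do not grow, and the theorem holds under this
  convention too. A cell of mass greater than $1$ then has a line of descent
  along which no growth has occurred. By the count in Lemma~\ref{l:mto}, the
  expected number of such cells at time $t$ is
  \[
    e^{\lambda t}\,\PP(xe^{\eta_t-at}>1)
    \le x^2\exp\Bigl(t\int v^2\rho(\dd v)-(B+\kr)t\Bigr),
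  \]
  which tends to zero because $\int v^2\rho(\dd v)<\int v\,\rho(\dd v)=B$. So
  there is almost surely an integer time at which no mass exceeds $1$. Applying
  the theorem to each of the finitely many cells then alive gives the almost
  sure limit, and the limit in $L^2$ follows by domination as before.
\end{remark}

\section{The transient regime}
\label{s:transient}

Here we use only Lemma~\ref{l:mto} and one standard fact: a L\'evy process
which has mean zero, and is not identically zero, is almost surely unbounded
above \cite[\S7.1]{Kyp}.

\begin{proof}[Proof of Theorem~\ref{t:transient}]
  Write $q=q_0$. It is enough to treat
  $S_t=e^{-\kappa(q)t}\sum_{u\in\Uu_t}Z_u(t)^q$, since a multiple of $S_t$
  dominates the quantity in the theorem.

  Let $\tilde\PP$ be a measure under which the points $(s_i,v_i)$ form a
  Poisson process with intensity $\dd s\,v^q\rho(\dd v)$. Up to time $t$, its
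  density with respect to $\PP$ is
  \[
    \exp\Bigl(-t\int(v^q-1)\,\rho(\dd v)\Bigr)\prod_{s_i\le t}v_i^q
    = e^{q\eta_t+\lambda t-\kappa(q)t}.
  \]
  The first equality of Lemma~\ref{l:mto} therefore reads
  \begin{equation}\label{e:S}
    \EE_x[S_t]=\tilde\EE\bigl[(x\wedge e^{-\supeta_t})^q\bigr].
  \end{equation}
  This is at most $x^q$ for every $x$, so by the branching property, $S$ is a
  non-negative supermartingale. It is right-continuous, and hence converges
  almost surely. Moreover, $\tilde\EE[\eta_1]=\kappa'(q_0)=0$, so
  $\supeta_t\to\infty$ almost surely under $\tilde\PP$, and \eqref{e:S} tends to
  zero. Thus $S_t\to0$ in $L^1(\PP_x)$, and the almost sure limit must be zero
  as well.
\end{proof}

\end{document}
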